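\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathrm G}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frz}{\mathfrak z}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frh}{\mathfrak h}
\newcommand{\fru}{\mathfrak u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

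\title[Exact G$_2$-structures and invariant metrics]{Exact G$_{\mathbf 2}$-structures and invariant metrics on compact quotients of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact quotient $\Gamma\backslash\G$ carrying an invariant closed $\G_2$-structure, or any seven-dimensional nilmanifold. We prove that every invariant metric on $M$ has a $C^0$-neighbourhood in which no metric is induced by an exact $\G_2$-structure. No symmetry is required of the $3$-form.
\end{abstract}
\maketitle

\section{Introduction}

A $\G_2$-structure on a $7$-manifold $M$ is given by a $3$-form $\f$ for which
\begin{equation}\label{metric}
\iota_X\f\W\iota_Y\f\W\f=6\,g_\f(X,Y)\vol_\f
\end{equation}
defines a Riemannian metric $g_\f$ with volume form $\vol_\f$. The structure is called \emph{closed} or \emph{exact} when the form $\f$ is.

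Many compact manifolds with closed $\G_2$-structures have the form $\Gamma\backslash\G$. Here and below, $\G$ is a simply connected seven-dimensional Lie group and $\Gamma$ is a cocompact lattice. A tensor on $\Gamma\backslash\G$ is \emph{invariant} if its lift to $\G$ is left-invariant. After the partial results of \cite{FFR,FS}, Fino, Mart\'in-Merch\'an and Raffero \cite{FMR} proved that an invariant $\G_2$-structure on $\Gamma\backslash\G$ is never exact. It is also known that a compact exact $\G_2$-structure has no infinitesimal automorphisms \cite{PR}; see \cite{Ken} for further constraints.

The results of \cite{FMR,PR} assume that the $3$-form has symmetries. It is much weaker to assume this only of the metric. The $\G_2$-structures with a given metric and orientation are the sections of an $\R\mathbb P^7$-bundle, and the fibres have barycentre $0$, so averaging does not lead back to the invariant case. Pindiprolu \cite{Pin} recently studied the closed sections of this bundle. He proved a compactness theorem under smooth convergence of the metrics. He also showed that the closed sections are invariant on almost abelian quotients with symmetric bracket and sufficiently small torus fibres.

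In this article we drop the invariance of the $3$-form, and ask only that its metric be uniformly close to an invariant one. Two classes of groups will appear.

\begin{definition}
The group $\G$, with Lie algebra $\frg$, is
\begin{enumerate}[a)]
\item of \emph{polynomial type} if $\frg$ is solvable and all eigenvalues of all $\ad_X$ have zero real part;
\item of \emph{hyperbolic type} if $\frg$ is solvable or the direct sum of $\mathfrak{sl}(2,\R)$ and a solvable algebra, and some $\ad_X$ has an eigenvalue with non-zero real part on the centre of the nilradical.
\end{enumerate}
\end{definition}

Every nilpotent group is of polynomial type. Our main result is the following.

\begin{theorem}\label{main}
Assume that $M=\Gamma\backslash\G$ admits an invariant closed $\G_2$-structure or, more generally, that $\G$ is of polynomial or hyperbolic type. Let $g$ be any invariant metric on $M$. Then there is $\eps>0$ such that no exact $\G_2$-structure $\f$ on $M$, invariant or not, satisfies
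\[
(1-\eps)\,g\leq g_\f\leq(1+\eps)\,g.
\]
\end{theorem}

This contains the main theorem of \cite{FMR} for every $\G$, because an invariant exact structure is closed and has an invariant metric.

\begin{remark}
The strongest conceivable statement is that $\Gamma\backslash\G$ has no exact $\G_2$-structure at all. We neither prove nor disprove it, even for the torus. We also leave open whether Theorem \ref{main} holds for groups of neither type, whose compact quotients have no invariant closed $\G_2$-structure. The constant $\eps$ depends on $(M,g)$ and is not explicit.
\end{remark}

The proof has four parts. In Section \ref{types} we show that a quotient with an invariant closed $\G_2$-structure belongs to one of the two types. We then exclude exact structures with $g_\f=g$. In the polynomial case (Section \ref{poly}), a Killing field that moves $\f$ produces an analytic foliation with leaves of exponential growth. In the hyperbolic case (Section \ref{hyp}), the finiteness theorem for unit equations forces $\f$ to be invariant along a family of tori. In Section \ref{near} we pass to the metrics near $g$.

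\subsection*{Notation}
Manifolds are connected and without boundary. The nilradical of $\frg$ is $\frn$, the centre of $\frn$ is $\frz$, and $\mathrm N,\mathrm Z$ are the corresponding subgroups. The cross product is defined by $g_\f(X\times Y,Z)=\f(X,Y,Z)$. Structure equations are written as $(de^1,\dots,de^7)$, with $e^{ij}=e^i\W e^j$.

For groups of either type, $\Gamma\cap\mathrm N$ and $\Gamma\cap\mathrm Z$ are lattices in $\mathrm N$ and $\mathrm Z$, since the Levi factor has no compact part \cite[Chapters II, III, VIII]{Rag}. Moreover, $\G$ acts on $\frz$ through an abelian group.

We use the following facts from \cite{ACFH,Bry}. A $\G_2$-structure determines a spin structure and, up to sign, a unit section $\sigma$ of the real spinor bundle, which has rank $8$. Conversely, every unit spinor defines a $\G_2$-structure with the same metric. The map $V\mapsto V\cdot\sigma$ is an isometry from $TM$ onto $\sigma^\perp$, and the variation $V\cdot\sigma$ of $\sigma$ corresponds to the variation $\pm2\,\iota_V{*\f}$ of $\f$. The image of $\sigma$ under the Dirac operator vanishes at every point where $d\f=0$. We call $\sigma$ \emph{closed} if $\f$ is closed. Thus closed unit spinors are harmonic.

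\section{Quotients with invariant closed \texorpdfstring{$\G_2$}{G2}-structures}\label{types}

\begin{proposition}\label{dichotomy}
If $\Gamma\backslash\G$ admits an invariant closed $\G_2$-structure $\f$, then $\G$ is of polynomial or hyperbolic type.
\end{proposition}

\begin{proof}
The algebra $\frg$ is unimodular, since $\G$ has a lattice.

\emph{The non-solvable case.} By \cite{FR}, $\frg$ is one of the algebras $\mathfrak q_1,\dots,\mathfrak q_4$ listed in \cite[Section 2]{FMR}. The group of $\mathfrak q_4$ has no lattice \cite[Proposition 2.2]{FMR}. The other three have the form $\mathfrak{sl}(2,\R)\oplus(\R\ltimes\R^3)$, where $\R$ acts with a non-zero real eigenvalue. They are of hyperbolic type.

\emph{The solvable case with non-trivial centre.} We may assume that $\frg$ is not nilpotent. Then it occurs in the list of \cite[Theorem 4.1]{FRS}. Each algebra there is of polynomial type, or has abelian nilradical, or is isomorphic to
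\[
(e^{16}+e^{35},\,-e^{26}+e^{45},\,e^{36},\,-e^{46},\,0,\,0,\,c\,e^{34}),\qquad c\in\{0,1\}.
\]
All non-zero eigenvalues of $\ad_X$ occur on $\frn$, so the claim holds when $\frn$ is abelian. In the last case, $e_1\in\frz$ is an eigenvector of $\ad_{e_6}$ with non-zero real eigenvalue.

\emph{The solvable case with trivial centre.} Suppose that $\G$ is of neither type. Choose $T\in\frg$ on which no non-zero weight of $\frg$, and no non-zero real part of a weight, vanishes. Let $\frg_\lambda$ be the sum of the generalized eigenspaces of $\ad_T$ for the eigenvalues with real part $\lambda$, and put $\fru=\bigoplus_{\lambda\ne0}\frg_\lambda$. Then $0\neq\fru\subset\frn$ and $\frz\subset\frg_0$.

The ideal $\fru+[\fru,\fru]\subset\frn$ meets $\frz$ non-trivially. The zero weight does not occur on $\frz$, as $\frg$ has trivial centre. Hence $\ad_T$ has eigenvalues $\pm i\kappa\ne0$ on $\frz$, and $i\kappa$ is a sum of two eigenvalues on $\fru$. So $\fru$ carries a non-real eigenvalue with some real part $\lambda$, and an eigenvalue with real part $-\lambda$. Since $\dim\fru\le4$ and $\ad_T$ is traceless, we obtain
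\[
\frg=\R T\oplus\frz\oplus\fru,\qquad \fru=\frg_\lambda\oplus\frg_{-\lambda},\qquad \dim\frz=\dim\frg_{\pm\lambda}=2,\qquad 0\ne[\fru,\fru]\subset\frz.
\]

Let $Z_1,Z_2$ be a basis of $\frz$. For $U\in\fru$, the equation $d\f(T,Z_1,Z_2,U)=0$ reads $\f(Z_1,Z_2,[T,U])=0$. Thus $Z_1\times Z_2$ is orthogonal to $\frn=\frz\oplus\fru$. It follows that $\f(T,Z_1,Z_2)\neq0$, and that the wedge product is definite on the plane formed by the $2$-forms $W(Z)=\iota_Z\f|_\fru$, $Z\in\frz$.

Let $D$ be the natural action of $\ad_T$ on tensors, and define $F\in\frz^*\otimes\Lambda^2\fru^*$ by $F(Z)(U,U')=\f(T,Z,[U,U'])$. The equation $d\f(T,Z,U,U')=0$ gives $DW=F$, and the Jacobi identity gives $DF=0$. Hence $W$ and $F$ take values in $\frg_\lambda^*\otimes\frg_{-\lambda}^*$, where the wedge product has signature $(2,2)$. Moreover,
\[
(W+sF)\W(W+sF)=e^{sD}(W\W W)\in S^2\frz^*\otimes\Lambda^4\fru^*
\]
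is periodic in $s$. Therefore $F(Z)\W F(Z')=0$, and $F(Z)\W W(Z')$ is skew in $Z,Z'$. The equation $d\f|_\fru=0$ says that the latter expression is also symmetric, so it vanishes. Thus $F(Z)$ is a null vector orthogonal to a definite plane in signature $(2,2)$, and $F=0$. This contradicts $[\fru,\fru]\ne0$.
\end{proof}

\section{The polynomial case}\label{poly}

This case follows from a statement that involves no Lie group.

\begin{theorem}\label{killing}
Let $(M,g)$ be a compact real-analytic Riemannian $7$-manifold whose fundamental group does not have exponential growth. Then every Killing field preserves every closed $\G_2$-structure inducing $g$.
\end{theorem}

We first describe the infinitesimal deformations that keep both the metric and the equation $d\f=0$. A unit vector field $n$ with dual $1$-form $\eta$ induces an $\mathrm{SU}(3)$-structure $(J,\omega,\Omega=\rho+i\hat\rho)$ on $\ker\eta$, with
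\[
\f=\eta\W\omega+\rho,\qquad *\f=\tfrac12\omega^2-\eta\W\hat\rho,\qquad \vol_6=\tfrac16\omega^3=\tfrac14\rho\W\hat\rho.
\]
The spinor $\cos t\,\sigma+\sin t\,n\cdot\sigma$ defines the $3$-form $\eta\W\omega+\mathrm{Re}(e^{\pm2it}\Omega)$; see \cite[(3.6)]{Bry}.

\begin{proposition}\label{linear}
Let $\f$ be a closed $\G_2$-structure on a compact manifold, and let $V\not\equiv0$ satisfy $d(\iota_V{*\f})=0$. Then $|V|$ is constant, and for $n=V/|V|$ we have
\[
d\Omega=0,\qquad d(\eta\W\omega)=0,\qquad \eta\W d\eta=0.
\]
\end{proposition}

\begin{proof}
We work on the set where $f=|V|$ is positive, and put $\mu=d\log f$. A form is \emph{horizontal} if $\iota_n$ kills it, and \emph{basic} if $\cL_n$ kills it too.

The form $f\hat\rho$ is closed and horizontal, hence basic. It determines $J$ and $f\rho$ on $TM/\R n$ algebraically \cite{Hit}, so $f\rho$ and $f^2\rho\W\hat\rho$ are basic. The form $f\hat\rho\W\f=f\hat\rho\W\rho$ is also closed and horizontal. Therefore $n(f)=0$, and $\mu,\rho,\hat\rho$ are basic. The form $d(f\Omega)$ is real and of type $(3,1)+(2,2)$, so it is of type $(2,2)$.

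Write $d\eta=a\W\eta+b$ with $a,b$ horizontal. The equation $d\f=0$ splits into
\begin{equation}\label{split}
b\W\omega=-d\rho=\mu\W\rho-f^{-1}d(f\rho),\qquad d\omega\equiv-a\W\omega \pmod\eta.
\end{equation}
Differentiating $\omega\W\rho=0$ now gives $b\W\omega^2=0$. Thus $b=b_0+b_1$, where $b_0$ is primitive of type $(1,1)$, and $b_1$ is the form of type $(2,0)+(0,2)$ with $b_1\W\omega=\mu\W\rho$. Recall that $b_0\W\omega=-*_6b_0$, $b_1\W\omega=*_6b_1$ and $|\mu\W\rho|^2=2|\mu|^2$. We get
\[
b\W b\W\omega=(2|\mu|^2-|b_0|^2)\vol_6,\qquad b\W\rho=b_1\W\rho=2*_6\mu,
\]
where the last equality follows by polarization. Hence $\eta\W d\eta\W\f=\eta\W b\W\rho=-2*\mu$. The identity $d(\eta\W d\eta\W\f)=d\eta\W d\eta\W\f$ becomes
\[
-2\operatorname{div}\mu=2|\mu|^2-|b_0|^2-4\langle a,\mu\rangle.
\]
With $\Delta=\operatorname{div}\operatorname{grad}$, this is
\[
\Delta f-2\langle a,df\rangle=\tfrac12f|b_0|^2\geq0.
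\]
By the strong maximum principle, the closed set where $|V|$ attains its maximum is open. So $f$ is constant and $b_0=b_1=0$. The three equations now follow from \eqref{split}, $d(f\hat\rho)=0$ and $d\f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}]
For a closed unit spinor $\sigma$ with $3$-form $\f$, put
\[
\cP(\sigma)=\R\sigma\oplus\{V\cdot\sigma : d(\iota_V{*\f})=0\}.
\]
This space contains the velocity at $\sigma$ of every curve of closed unit spinors. By Proposition \ref{linear}, its elements have constant length, so $\dim\cP(\sigma)\le8$, and those of length one are closed. If $\sigma'$ is one of the latter, the great circles through $\sigma'$ show that $\cP(\sigma)\subset\cP(\sigma')$. In particular $\sigma\in\cP(\sigma')$, and equality follows by symmetry.

Let $\xi$ be a Killing field. Its flow acts on spinors, preserving the $L^2$-product and the set of closed unit spinors. Thus $\cL_\xi\sigma'\in\cP(\sigma')=\cP(\sigma)$ for all $\sigma'$ as above, and $\cL_\xi$ is a skew endomorphism of $\cP(\sigma)$.

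Suppose that $\cL_\xi\f\ne0$. Then the flow rotates some plane in $\cP(\sigma)$ with non-zero speed. Write an orthonormal basis of this plane as $\sigma_1,n\cdot\sigma_1$, and apply Proposition \ref{linear} to the structure defined by $\sigma_1$. We obtain $\eta$ and $\Omega$ with
\[
\eta\W d\eta=0,\qquad d\Omega=0,\qquad \cL_\xi\Omega=ic\,\Omega,\quad c\in\R\smallsetminus\{0\}.
\]
The field $Y=J(\xi-\eta(\xi)n)$ is tangent to the foliation $\ker\eta$ and satisfies $\iota_Y\Omega=i\,\iota_\xi\Omega$. Hence $\cL_Y\Omega=-c\,\Omega$, and the flow of $Y$ multiplies the volume form $\vol_6$ of the leaves by $e^{-2ct}$. Since $|Y|$ is bounded, the leaves of the lifted foliation on the universal cover $\widetilde M$ have exponential volume growth.

We conclude with a classical argument (cf.\ \cite{Pla}). Harmonic spinors of an analytic metric are analytic, so the foliation is analytic. By Haefliger's theorem \cite{Hae}, an analytic foliation of codimension one has no null-homotopic closed transversal. Cover $M$ by finitely many foliation charts with plaques of bounded volume. A leaf in $\widetilde M$ meets each lifted chart in at most one plaque, since two plaques would produce a closed transversal in $\widetilde M$. So the number of lifted charts meeting a ball grows exponentially with its radius. Thus $\pi_1(M)$ has exponential growth, a contradiction.
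\end{proof}

\begin{proposition}\label{polycase}
If $\G$ is of polynomial type, no exact $\G_2$-structure on $\Gamma\backslash\G$ induces an invariant metric.
\end{proposition}

\begin{proof}
The group $\G$ has polynomial growth \cite{Jen}, and so does $\Gamma$. The lattice acts on $\frz$ by commuting integer matrices whose eigenvalues have modulus one. By Kronecker's theorem, these eigenvalues are roots of unity. After passing to a subgroup of finite index, $\Gamma$ therefore fixes a non-zero vector of $\frz$. The corresponding right-invariant field descends to a Killing field $\xi\neq0$ of every invariant metric.

Let $\f=d\beta$ induce such a metric. By Theorem \ref{killing}, $\cL_\xi\f=0$. As in \cite{PR}, we average $\beta$ over the compact closure of the flow and find $\iota_\xi\f=-d\iota_\xi\beta$. Stokes' theorem and \eqref{metric} then give $\int|\xi|^2\vol_\f=0$, which is absurd.
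\end{proof}

\section{The hyperbolic case}\label{hyp}

Let $\G$ be of hyperbolic type, and let $\f$ be a closed $\G_2$-structure on $M=\Gamma\backslash\G$ with invariant metric. In a left-invariant orthonormal frame, its spinor is a map $\sigma:\G\to S^7\subset\R^8$, and the Dirac operator commutes with left translations. We may pass to finite covers of $M$, so we assume that $\sigma(\gamma x)=\sigma(x)$ for all $\gamma\in\Gamma$.

Since $\Gamma$ is cocompact, some $\gamma_0\in\Gamma$ has an eigenvalue on $\frz$ of modulus different from one. Let $p$ be the minimal polynomial of this eigenvalue over $\Q$. The lattice $\log(\Gamma\cap\mathrm Z)$ defines a rational structure on $\frz$. Choose a minimal non-zero $\Gamma$-invariant rational subspace $\fra\subset\ker p(\Ad_{\gamma_0})\subset\frz$, and put
\[
\mathrm A=\exp\fra,\qquad \Lambda=\log(\Gamma\cap\mathrm A),\qquad k=\dim\fra.
\]
The commutative $\Q$-algebra generated by $\Ad(\Gamma)|_\fra$ acts irreducibly on $\Lambda\otimes\Q$. So it is a number field $K$ of degree $k$, and we identify both $\Lambda\otimes\Q$ and its dual with $K$. The group $\Gamma$ acts through a finitely generated group $U$ of units of $K$, which contains an element $u$ of infinite order. In particular, $k\geq2$ and $\Gamma$ fixes no non-zero vector of $\fra$. Passing to a subgroup of index at most two, we assume that $U$ acts with determinant one.

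\subsection{Invariance along the tori}
We need the finiteness theorem for unit equations, due to Evertse and to van der Poorten and Schlickewei (see \cite{ESS}): \emph{the equation $x_1+\dots+x_r=1$ has only finitely many solutions in a given finitely generated subgroup of $K^*$ for which no non-empty subsum vanishes.}

\begin{proposition}\label{fourier}
The lift of $\f$ to $\G$ is invariant under left translations by $\mathrm A$.
\end{proposition}

\begin{proof}
For $m$ in the dual lattice $\Lambda^*\subset K$, define $\sigma_m:\G\to\C^8$ by
\[
\sigma_m(x)=\int_{\fra/\Lambda}\sigma(\exp(a)x)\,e^{-2\pi i\,m(a)}\,da.
\]
Each $\sigma_m$ is harmonic, hence real-analytic. Moreover, $\sigma_{-m}=\overline{\sigma_m}$ and $\sigma_m(\gamma x)=\sigma_{m\circ\Ad_\gamma}(x)$. So the set $\Sigma=\{m:\sigma_m\not\equiv0\}$ is $U$-invariant.

For each orbit $O\subset\Sigma$, the sum $\sum_{m\in O}\sigma_m$ converges locally with all derivatives, and defines a complex harmonic spinor on $M$. These spinors are linearly independent. Since $M$ is compact, $\Sigma$ consists of finitely many orbits. In particular, $\Sigma\smallsetminus\{0\}$, $U$ and $-1$ lie in a finitely generated subgroup of $K^*$.

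Suppose that $0\neq m\in\Sigma$, and consider the solutions $(q,q')\in\Sigma^2$ of
\[
q-q'=mu^l-m,\qquad\text{that is,}\qquad u^l-\frac qm+\frac{q'}m=1.
\]
By the finiteness theorem, there is $l_0>0$ such that, for $l\ge l_0$, every solution has $qq'\ne0$ and a vanishing subsum. As $u^l\ne1$, the only solutions are then $(mu^l,m)$ and $(-m,-mu^l)$.

Put $m_j=mu^{jl_0}$. For $i>j$, it follows from the $U$-invariance of $\Sigma$ that the only pairs in $\Sigma^2$ with difference $m_i-m_j$ are $(m_i,m_j)$ and $(-m_j,-m_i)$. Both contribute the Hermitian product $\langle\sigma_{m_i},\sigma_{m_j}\rangle$ to the Fourier coefficient of $|\sigma|^2$ at $m_i-m_j\neq0$. But $|\sigma|^2=1$, so
\[
\langle\sigma_{m_i}(x),\sigma_{m_j}(x)\rangle=0\qquad\text{for all }x\in\G\text{ and }i\ne j.
\]
By analyticity, there is a point at which none of $\sigma_{m_0},\dots,\sigma_{m_8}$ vanishes. This gives nine non-zero orthogonal vectors in $\C^8$, which is impossible. Hence $\Sigma=\{0\}$.
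\end{proof}

\subsection{The obstruction to exactness}
When $k=4$, we use the spacelike immersion of a semi-flat coassociative fibration \cite{Bar} and McLean's operator for associative submanifolds \cite{McL}.

\begin{proposition}\label{hypcase}
If $\G$ is of hyperbolic type, no exact $\G_2$-structure on $\Gamma\backslash\G$ induces an invariant metric.
\end{proposition}

\begin{proof}
Suppose that $\f=d\beta$, and work on $\G$. By Proposition \ref{fourier}, the average of $\beta$ over $\fra/\Lambda$ is again a primitive of $\f$. It is $\Gamma$-invariant because $\Gamma$ normalizes $\mathrm A$. So we assume that $\beta$ is $\mathrm A$-invariant.

Regard the elements of $\fra$ as right-invariant vector fields, and define $\nu:\G\to\Lambda^2\fra^*$ by $\nu(X,Y)=\beta(X,Y)$. This map is $\mathrm A$-invariant and $\Gamma$-equivariant, and
\begin{equation}\label{dnu}
d\,\nu(X,Y)=\f(X,Y,\cdot)=(X\times Y)^\flat.
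\end{equation}
In particular, $\f$ vanishes on the $\mathrm A$-orbits. For $X\ne0$, the map $Y\mapsto X\times Y$ embeds $\fra/\R X$ in the normal space of an orbit. Thus $k-1\le7-k$, and $k\in\{2,3,4\}$.

\emph{Case $k=2$.} The map $\nu$ descends to a real function on $M$. By \eqref{dnu} it has no critical point, a contradiction.

\emph{Case $k=3$.} Every element of $\Lambda^2\fra$ is decomposable, so \eqref{dnu} shows that $\nu$ is a submersion to $\Lambda^2\fra^*\cong\fra\cong K\otimes\R$. The norm of $K$ is a $\Gamma$-invariant cubic form on this space. Its composition with $\nu$ is a non-constant function on $M$, so it has a non-zero critical value. But a cubic form has no non-zero critical value, by Euler's identity.

\emph{Case $k=4$.} The orbits are coassociative. The group $\Gamma/(\Gamma\cap\mathrm A)$ acts freely and properly on $\widetilde B=\mathrm A\backslash\G$, with compact three-dimensional quotient $B$. We identify the tangent spaces of $B$ with the normal spaces of the orbits. These are associative, and $\f$ orients them.

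We first show that $\G$ splits over $\mathrm A$. For a normal vector $e\ne0$, the form $d\nu(e)=\iota_e\f|_\fra$ is non-degenerate. So, for a suitable orientation of $\fra$, the map $\nu$ is a spacelike immersion of $\widetilde B$ in $\Lambda^2\fra^*\cong\R^{3,3}$. The induced metric descends to $B$ and is therefore complete. The projection to $\R^{3,0}$ does not decrease lengths, so it is a covering map, and $\nu$ is injective on $\widetilde B$. Since $\Gamma\cap\mathrm N$ acts trivially on $\fra$, it acts trivially on $\widetilde B$. Hence $\mathrm N=\mathrm A$.

If $\frg$ had a summand $\mathfrak{sl}(2,\R)$, then $\frn$ would have dimension at most three. So $\frg$ is solvable, and $\frg=\fra+\frh$ for a Cartan subalgebra $\frh$. If the ideal $\fra\cap\frh$ of $\frh$ were non-zero, it would contain a non-zero vector central in $\frh$, hence in $\frg$, and fixed by $\Gamma$. Thus $\G=\mathrm A\rtimes\mathrm H$.

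Define $y:\G\to\fra$ by $y(\exp(a)h)=a$. The form $dy$ is $\mathrm A$-invariant and $\Gamma$-equivariant. Let $\mathcal A\to B$ be the flat bundle with fibre $\fra$. For a section $v$ of $\mathcal A$, the pull-back of a constant volume form of $\fra$ by $dy-dv$ descends to a closed $4$-form $\Theta_v$ on $M$. Its kernel is the graph of
\[
L=(dv-dy)|_{TB}:TB\to\mathcal A.
\]
We shall choose $v$ so that $\f$ vanishes nowhere on this kernel. Then $\f\W\Theta_v$ is an exact volume form on $M$, which is impossible.

Let $e_1,e_2,e_3=e_1\times e_2$ be an orthonormal basis of $TB$. The form $\f$ vanishes on triples with an odd number of vectors from $\mathcal A$ and the others from $TB$. So its value on the vectors $e_i+Le_i$ is $1+Q(L)$, where
\[
Q(L)=\sum_{\rm cyclic}\f(e_1,Le_2,Le_3).
\]
The operators $J_i=e_i\times\cdot$ are anticommuting orthogonal complex structures on $\mathcal A$ with $J_1J_2=-J_3$. Setting $\mathcal CL=\sum_iJ_iLe_i$ and expanding the square, we find
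\begin{equation}\label{Q}
2Q(L)=|L|^2-|\mathcal CL|^2.
\end{equation}
The operator $v\mapsto\mathcal C(dv)$ is elliptic, and it has index zero because $\dim B$ is odd. By \eqref{dnu}, $Q(dv)\vol_B$ is the differential of the $2$-form $\nu(dv(\cdot),dv(\cdot))$ on $B$. Integrating \eqref{Q} gives $\|dv\|_{L^2}=\|\mathcal C(dv)\|_{L^2}$. So the kernel consists of parallel sections, that is, of vectors fixed by $\Gamma$, and it is zero. The operator is therefore surjective, and we can choose $v$ with $\mathcal CL=0$. Then $1+Q(L)\geq1$ by \eqref{Q}.
\end{proof}

\section{The case of nearby metrics}\label{near}

It remains to take limits. For smoothly converging metrics this is done in \cite{Pin}. For uniformly converging ones we adapt the idea, due to John \cite{Joh}, that small strain forces small mean oscillation.

Let $\cK\subset\Lambda^3(\R^7)^*$ be the compact submanifold of $\G_2$-forms inducing the Euclidean metric. Its tangent space at $\f_*$ consists of the forms $\iota_V{*\f_*}$. For $V\neq0$, such a form is the imaginary part of a complex volume form on $V^\perp$, so it has no linear factor. Hence the restriction $P$ of $d$ to forms with values in $T_{\f_*}\cK$ has injective symbol. We write $w^\perp$ for the component of $w$ orthogonal to $T_{\f_*}\cK$.

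\begin{proposition}\label{regular}
A continuous, weakly closed $\G_2$-structure $\f$ with smooth metric is smooth.
\end{proposition}

\begin{proof}
Take normal coordinates at a point, and let $\f_*=\f(0)$. By Plancherel's theorem, every compactly supported $3$-form $w\in L^2$ satisfies
\[
\|w\|_{L^2}\le C\left(\|dw\|_{H^{-1}}+\|w\|_{H^{-1}}+\|w^\perp\|_{L^2}\right).
\]
The difference $w_h=\f(\cdot+h)-\f$ is closed, and is $O(|h|)$ in $H^{-1}_{\rm loc}$. On a small ball, continuity gives $|w_h^\perp|\le|w_h|/(2C)+O(|h|)$. Applying the inequality to $\chi w_h$, for a cut-off function $\chi$, we get $\|\chi w_h\|_{L^2}=O(|h|)$. So $\f$ and its local unit spinor belong to $H^1_{\rm loc}$. By the chain rule the spinor is weakly harmonic, and therefore smooth.
\end{proof}

\begin{proposition}\label{limit}
Let $g$ be an invariant metric on $M=\Gamma\backslash\G$, and let $\f_j$ be closed $\G_2$-structures with $\eps_j=\|g_{\f_j}-g\|_{C^0}\to0$. Then a subsequence converges in $L^2$ to a smooth closed $\G_2$-structure inducing $g$.
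\end{proposition}

\begin{proof}
Use an invariant orthonormal frame to regard the $\f_j$ as uniformly bounded functions. The \emph{oscillation} of a function on a ball is its root mean square deviation from its mean. Let $o_j(r)$ be the supremum of the oscillations of $\f_j$ on all $g$-balls of radius at most $r$. Here $r\le r_0$, with $r_0$ small and fixed. Constants below do not depend on $j$ or $r$.

\emph{Decay of the oscillation.} Take normal coordinates on a ball $B(x,r/2)$, and rescale it to the unit ball. The coefficients of $\f_j$ then define a closed form $\phi$ with $\dist(\phi,\cK)\le C(\eps_j+r)$. Its oscillation on every sub-ball is at most $CE$, where $E=o_j(r)+r+\eps_j$. By the John--Nirenberg inequality, there is $\f_*\in\cK$ with $\|\phi-\f_*\|_{L^4}\le CE$.

Write $\phi-\f_*=v+w$, with $w=(\phi-\f_*)^\perp$. Then $|w|\le C(\eps_j+r+|\phi-\f_*|^2)$, so
\[
Pv=-dw,\qquad \|v\|_{L^2}\le CE,\qquad \|w\|_{L^2}\le C(\eps_j+r+E^2).
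\]
Extend $w$ by zero, and put $v_1=-(P^*P)^{-1}P^*dw$. The Fourier multiplier here is bounded, so $\|v_1\|_{L^2}\le C\|w\|_{L^2}$. In the unit ball, $v-v_1$ solves the elliptic system $P^*P(v-v_1)=0$. Its gradient on the ball of radius $1/2$ is thus at most $C(E+\|w\|_{L^2})$. We apply this at all points and all radii up to $r$. For $t\le1/4$ we obtain
\[
o_j(tr)\le\big(Ct+C_t\,o_j(r)\big)\,o_j(r)+C_t(\eps_j+r).
\]
Fix $t$ with $Ct\le1/4$, and set $\delta=1/(4C_t)$. Iteration gives
\begin{equation}\label{decay}
o_j(r)\le\delta\quad\Longrightarrow\quad o_j(t^lr)\le C'(2^{-l}+\eps_j)\quad\text{for all }l\geq0.
\end{equation}

\emph{Passage to the limit.} Let $r_j=\sup\{r\le r_0:o_j(r)\le\delta\}$, which is positive because $\f_j$ is continuous. Suppose first that $r_j$ stays away from zero. By \eqref{decay}, $\f_j$ is within $O(2^{-l}+\eps_j)$ in $L^2$ of its averages over balls of radius comparable to $t^l$. For fixed $l$ these averages are equicontinuous, so a subsequence of $\f_j$ converges in $L^2$. The limit is weakly closed and induces $g$. It is H\"older continuous by \eqref{decay} and Campanato's criterion, and smooth by Proposition \ref{regular}.

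Suppose instead that $r_j\to0$ along a subsequence. There are balls $B(x_j,s_j)$, with $r_j\le s_j\le2r_j$, on which the oscillation of $\f_j$ exceeds $\delta$. Rescale the normal coordinates at $x_j$ by $s_j$, and repeat the previous argument, using \eqref{decay} with $r=r_j/2$. The coefficient functions subconverge in $L^2_{\rm loc}$ to a smooth closed $\G_2$-structure on $\R^7$. It induces the Euclidean metric and has oscillation at least $\delta$ on the unit ball. But a closed $\G_2$-structure with zero scalar curvature is parallel \cite{Bry}, so the limit is constant. This contradiction excludes the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dichotomy}, $\G$ is of polynomial or hyperbolic type. If no $\eps$ works, there are exact $\G_2$-structures $\f_j$ with $g_{\f_j}\to g$ uniformly. Proposition \ref{limit} gives a smooth closed $L^2$-limit $\f$ with $g_\f=g$. Like the $\f_j$, it is orthogonal to all $g$-harmonic forms, so it is exact. This contradicts Proposition \ref{polycase} or Proposition \ref{hypcase}.
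\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFH} I.~Agricola, S.~G.~Chiossi, T.~Friedrich, J.~H\"oll. Spinorial description of SU(3)- and $\G_2$-manifolds. \emph{J. Geom. Phys.} \textbf{98}, 535--555, 2015.
\bibitem{Bar} D.~Baraglia. Moduli of coassociative submanifolds and semi-flat $\G_2$-manifolds. \emph{J. Geom. Phys.} \textbf{60}, 1903--1918, 2010.
\bibitem{Bry} R.~L.~Bryant. Some remarks on $\G_2$-structures. In \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109, 2006.
\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei, W.~M.~Schmidt. Linear equations in variables which lie in a multiplicative group. \emph{Ann. of Math.} \textbf{155}, 807--836, 2002.
\bibitem{FFR} M.~Fern\'andez, A.~Fino, A.~Raffero. Exact $\G_2$-structures on unimodular Lie algebras. arXiv:1904.11066.
\bibitem{FMR} A.~Fino, L.~Mart\'in-Merch\'an, A.~Raffero. Exact $\G_2$-structures on compact quotients of Lie groups. arXiv:2108.11664.
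\bibitem{FR} A.~Fino, A.~Raffero. Closed $\G_2$-structures on non-solvable Lie groups. \emph{Rev. Mat. Complut.} \textbf{32}, 837--851, 2019.
\bibitem{FRS} A.~Fino, A.~Raffero, F.~Salvatore. Closed $\G_2$-structures on unimodular Lie algebras with non-trivial center. \emph{Transform. Groups} \textbf{29}, 77--102, 2024.
\bibitem{FS} M.~Freibert, S.~Salamon. Closed $\G_2$-eigenforms and exact $\G_2$-structures. arXiv:2101.10061.
\bibitem{Hae} A.~Haefliger. Structures feuillet\'ees et cohomologie \`a valeur dans un faisceau de groupo\"ides. \emph{Comment. Math. Helv.} \textbf{32}, 248--329, 1958.
\bibitem{Hit} N.~Hitchin. The geometry of three-forms in six dimensions. \emph{J. Differential Geom.} \textbf{55}, 547--576, 2000.
\bibitem{Jen} J.~W.~Jenkins. Growth of connected locally compact groups. \emph{J. Funct. Anal.} \textbf{12}, 113--127, 1973.
\bibitem{Joh} F.~John. Rotation and strain. \emph{Comm. Pure Appl. Math.} \textbf{14}, 391--413, 1961.
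\bibitem{Ken} A.~Kennon. Remarks on exact $\G_2$-structures on compact manifolds. arXiv:2202.04240.
\bibitem{McL} R.~C.~McLean. Deformations of calibrated submanifolds. \emph{Comm. Anal. Geom.} \textbf{6}, 705--747, 1998.
\bibitem{Pin} S.~T.~Pindiprolu. Closed $\G_2$-structures with fixed metric: compactness and almost-abelian fibres. arXiv:2611.26292.
\bibitem{Pla} J.~F.~Plante. Foliations with measure preserving holonomy. \emph{Ann. of Math.} \textbf{102}, 327--361, 1975.
\bibitem{PR} F.~Podest\`a, A.~Raffero. On the automorphism group of a closed $\G_2$-structure. arXiv:1801.06674.
\bibitem{Rag} M.~S.~Raghunathan. \emph{Discrete subgroups of Lie groups}. Springer, 1972.
\end{thebibliography}

\end{document}
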